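\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sAd}{\mathcal{A}\mathrm{d}}
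\newcommand{\sAt}{\mathcal{A}\mathrm{t}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CS}{cs}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Kac-Moody cocycles and anomalies on complex manifolds]{Higher Kac-Moody cocycles and holomorphic anomalies on arbitrary complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwilliam and Williams computed the charge anomaly of the $\beta\gamma$ system on $\CC^d$ and classified the translation and rotation invariant local cocycles of its current algebra.
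We take up both problems on an arbitrary complex manifold with an arbitrary holomorphic principal bundle.
We prove that the anomaly, including its gravitational and mixed terms, is the Chern-Simons transgression of $\Td\cdot\ch$.
The manifold need not be compact or K\"ahler.
For semisimple Lie algebras we show, with no invariance hypothesis, that the higher Kac-Moody and LMNS cocycles give all the degree one local cohomology in dimensions one and two, and that this is false in every higher dimension.
As applications, we determine the anomaly on Hopf manifolds and give an exact criterion for its cancellation on surfaces and threefolds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{}

The level of an affine Kac-Moody algebra is an invariant quadratic form on a Lie algebra $\fg$, and free chiral fields in a representation $V$ realize the level given by the trace form of $V$.
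Gwilliam and Williams \cite{GW} carried both facts to higher dimensions, in parallel with the algebraic theory of Faonte-Hennion-Kapranov \cite{FHK}.
They considered the degree one local cocycles of $\Omega^{0,*}(\CC^d)\otimes\fg$ that are invariant under $U(d)$ and under holomorphic translations, and proved that these are classified by invariant polynomials $\theta$ of degree $d+1$, through the formula
\[
\int_{\CC^d}\theta(\alpha,\partial\alpha,\ldots,\partial\alpha).
\]
They then proved that the anomaly of the $\beta\gamma$ system on $\CC^d$ corresponds to $\theta=(2\pi i)^{-d}\ch_{d+1}(V)$.

Both proofs rely on flat space.
The higher Kac-Moody factorization algebra, however, is defined for any holomorphic principal bundle $P$ on any complex manifold $X$, from the currents $\sAd(P)=\Omega^{0,*}(X,\ad P)$.
Even on Hopf manifolds the anomaly is left undetermined in \cite[\S4.2.3]{GW}.
This paper has two aims:
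\begin{enumerate}
\item to compute the anomaly for every $X$ and $P$;
\item to decide in which dimensions the known cocycles account for all of $H^1_\loc(\sAd(P))$, when no invariance is imposed.
\end{enumerate}
We describe the answers in turn, together with the work that precedes them.

\subsection*{The anomaly and index theory}

Theorem \ref{thm: anomaly} identifies the anomaly on every complex manifold.
Suppose $T_X$ and $P$ carry connections compatible with their holomorphic structures, with curvatures $R$ and $F$ of type $(1,1)$, such as Chern connections.
The theorem then says that the charge anomaly is represented by
\begin{equation}\label{eq: intro}
\Big(\frac{i}{2\pi}\Big)^d\int_X\Td(R)\wedge\int_0^1\tr_V\Big(\alpha\,e^{F+t\nabla^{1,0}\alpha}\Big)\,dt .
\end{equation}
On $\CC^d$ this is the formula of \cite{GW}, up to an overall sign that depends on statistics and conventions.
The theorem covers the larger algebra $\sAt(P)$ of all infinitesimal automorphisms of $P$, so it includes the gravitational and mixed anomalies.
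For a suitable renormalization it holds as an equality of cochains.

The polynomial $\Td\cdot\ch$ is the one predicted by the physicists' descent from an index density in two more real dimensions \cite{AGG}, and local forms of the statement are known.
Williams \cite{WilAC} evaluates the anomaly for holomorphic vector fields on flat space by means of Riemann-Roch.
Gui, Wang and Williams \cite{GWW} obtain $\Td\cdot\ch$ for free chiral algebras on the affine plane.
Gui and Williams \cite{GuiW} prove a universal Riemann-Roch theorem on the punctured formal disk in every dimension.
On curved spaces, Rabinovich \cite{Rab} identifies the axial anomaly with an index.
Wang and Yan \cite{WY1,WY2} prove convergence of the Feynman integrals of holomorphic theories on closed real-analytic K\"ahler manifolds, and express the anomaly there as a boundary integral.
To our knowledge the full anomaly cocycle has not been determined before on a general complex manifold.

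Our proof evaluates no Feynman integral.
The anomaly for $\sAt(P)$ is determined by its germ at one point, and so it is given by a universal polynomial.
Compactifying along $\PP^1$ expresses the polynomial in dimension $d$ as a derivative of the polynomial in dimension $d+1$, and that derivative computes Euler characteristics.
The idea of controlling Riemann-Roch by Lie algebra cohomology goes back to Feigin and Tsygan \cite{FT}; Engeli and Felder \cite{EF} use a related rigidity argument for traces of differential operators.

\subsection*{The cocycles and Lie algebra cohomology}

Besides the higher Kac-Moody cocycles, \cite{GW} considers cocycles built from a closed form on $X$ and a polynomial of lower degree, named after Losev-Moore-Nekrasov-Shatashvili (LMNS) \cite{LMNS}.
When $\fg$ is abelian there are plainly many others, but for semisimple $\fg$ one can ask whether the list is complete.
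Theorem \ref{thm: currents} shows that it is complete on all $d$-folds if and only if $d\le2$.
On any connected complex surface, for instance, and for any $P$,
\[
H^1_\loc(\sAd(P))\;\cong\;\Sym^3(\fg^*)^\fg\;\oplus\;H^1(X,\Omega^1_\cl)\otimes\Sym^2(\fg^*)^\fg .
\]
On $\CC^d$ with $d\ge3$ we construct infinitely many further classes, though we do not compute the whole group.
On threefolds the known classes are still independent, and this suffices to decide when the anomaly vanishes.

For $\sAt(P)$ the answer is uniform.
By Theorem \ref{thm: atiyah}, its degree one local cohomology is $\Sym^{d+1}(\gl_d^*\oplus\fg^*)^{\gl_d\oplus\fg}$ for every $\fg$, every connected $X$, and every $P$.
This globalizes a theorem of Khoroshkin \cite{Kho} on formal vector fields.
Williams treated vector fields alone on any $X$ in \cite{WilGF}, and the trivial bundle on $\CC^d$ in \cite{WilAC}.
The antecedents of Theorem \ref{thm: currents} are the computations of $H_2$ and $H_3$ of current algebras by Kassel \cite{Kas} and Cathelineau \cite{Cat} and, for $d=1$, the conformal algebra cohomology of Bakalov-Kac-Voronov \cite{BKV}.

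\section{Local cocycles on complex manifolds}\label{sec: cocycles}

Throughout, $X$ is a connected complex manifold of dimension $d\ge1$, $G$ is a connected complex Lie group with Lie algebra $\fg$, and $P\to X$ is a holomorphic principal $G$-bundle.
For a Lie algebra $\mathfrak{k}$ we write $I^m(\mathfrak{k})=\Sym^m(\mathfrak{k}^*)^{\mathfrak{k}}$.
Repeated indices are summed.

\subsection{Currents and infinitesimal automorphisms}

The infinitesimal automorphisms of $P$ are the sections of its Atiyah bundle, an extension of $T_X$ by $\ad P$.
The Dolbeault complexes of $\ad P$ and of the Atiyah bundle are local Lie algebras
\[
\sAd(P)\subset\sAt(P).
\]
Put $H=GL_d\times G$ and $\fh=\gl_d\oplus\fg$.
Let $Q$ be the principal $H$-bundle formed by $P$ and the frame bundle of $T_X$.
In holomorphic coordinates and a holomorphic trivialization of $P$, a section of $\sAt(P)$ is a pair $(v^i\partial_i,a)$ with $a$ valued in $\fg$.
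It acts on the Dolbeault complex of any bundle associated to $Q$ by the operator
\begin{equation}\label{eq: action}
v^j\partial_j+\sigma,\qquad\text{where }\sigma=\big(-(\partial_jv^i)_{ij},\,a\big)\text{ is $\fh$-valued}.
\end{equation}
The currents $\sAd(P)$ are the sections with $v=0$.

\subsection{Local cochains and their holomorphic model}

Let $\cL$ be $\sAd(P)$ or $\sAt(P)$.
Let $\cB$ be the sheaf of polydifferential Chevalley-Eilenberg cochains of $\cL$ with values in the smooth de Rham complex $\Omega^*_X$, regarded as a trivial module.
It is a commutative dg algebra, complete for the filtration by \emph{arity}, the number of inputs.
Its differential is $D=d+\delta$, where $\delta$ comes from the differential and bracket of $\cL$.
As a complex, $\cB=\Omega^*_X\oplus\cB_+$, where $\cB_+$ is the part of positive arity.

The local cochains of $\cL$ are $\cB_+[2d]$, and $H^*_\loc(\cL)$ denotes the cohomology of their global sections.
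Integration over $X$ is a quasi-isomorphism from this complex to the complex of local functionals on $\cL[1]$ \cite[Lemma 3.5.4.1]{CG}.
We use it to identify the two cohomologies.

The identity map of $\cL$ is a tautological section $\alpha$, whose components $\alpha^s$ in a holomorphic frame are elements of $\cB$ of degree one.
It satisfies
\begin{equation}\label{eq: MC}
(\delta+\dbar)\alpha+\tfrac12[\alpha,\alpha]=0 .
\end{equation}
Hence the holomorphic forms and the holomorphic derivatives $\partial^I\alpha^s$ generate a dg subalgebra $\cB^\hol\subset\cB$.
Locally it is the exterior algebra over $\Omega^*_\hol$ on the $\partial^I\alpha^s$.

\begin{lem}\label{lem: hol}
The inclusion $\cB_+^\hol\to\cB_+$ is a quasi-isomorphism, and $H^n_\loc(\cL)$ is the hypercohomology $\HH^{n+2d}(X,\cB_+)$.
\end{lem}

\begin{proof}
Filter by arity.
On the graded piece $\cB_q$ of arity $q$, the differential is $d$ plus the operator dual to $\dbar$.
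Consider
\[
\cB_q^\hol\to\Omega^*_X\otimes_{\Omega^*_\hol}\cB^\hol_q\to\cB_q .
\]
The first map is a quasi-isomorphism by the Dolbeault lemma.
For the second, filter by form degree.
This removes $d$, and the claim becomes the formal Dolbeault lemma: the cohomology of the jets of a Dolbeault complex is the bundle of holomorphic jets.

Now $\cB_q$ is a bounded complex of fine sheaves, and $\cB^\hol_q$ vanishes below degree $q$.
So on any open set the cochains of arity $q$, and by completeness those of arity at least $q$, have no cohomology below degree $q$.
In a given range of degrees we may therefore discard all but finitely many arities.
Both claims follow.
\end{proof}

\subsection{Chern-Simons cocycles}

When $P$ is nontrivial, $\partial\alpha$ depends on a trivialization, and we need a connection to write global cocycles.
Choose a smooth connection $\omega$ on $Q$ of type $(1,0)$, so that $\omega=dz^j\omega_j$ in holomorphic frames.
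It is a pair of connections on $T_X$ and $P$, and we write $(R,F)$ for its curvature.

Write $\alpha=(v,a)$ for the tautological section of $\sAt(P)$, and define $\sigma$ by \eqref{eq: action}.
Put $e^j=dz^j-v^j$.
Equation \eqref{eq: MC} gives
\begin{equation}\label{eq: structure}
De^i=-e^j\partial_jv^i,\qquad D\sigma+\tfrac12[\sigma,\sigma]=e^j\partial_j\sigma .
\end{equation}
The element $\mu=\sigma-v^j\omega_j$ is the difference between \eqref{eq: action} and $\nabla_v$, so it is a global section of $\cB_+\otimes\ad Q$.
Thus $\bA=\omega+\mu$ is a connection on $Q$ with coefficients in $\cB$.
Let $\bF_t$ be the curvature of $\omega+t\mu$, and put $\bF=\bF_1$.

\begin{dfn}
For $\Phi\in I^m(\fh)$, its \emph{transgression} is
\begin{equation}\label{eq: cs}
\CS(\Phi)=m\int_0^1\Phi(\mu,\bF_t,\ldots,\bF_t)\,dt\ \in\ \cB_+^{2m-1}.
\end{equation}
In words, we integrate the derivative of $\Phi$ at $\bF_t$ in the direction $\mu$.
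\end{dfn}

Let $\cI\subset\cB$ be the ideal generated by the $e^j$, and $\cI_0$ the ideal generated by the $dz^j$.
Both are preserved by $D$.
Each has $d$ odd generators, so $\cI^{d+1}=\cI_0^{d+1}=0$.
The next lemma is Bott's vanishing argument \cite{Bott} in this setting.

\begin{lem}\label{lem: bott}
We have $D\CS(\Phi)\in\cI^m+\cI_0^m$.
A change of $\omega$ changes $\CS(\Phi)$ by a $D$-exact term plus an element of $\cI^m+\cI_0^m$.
\end{lem}

\begin{proof}
Locally $\bA=\sigma+e^j\omega_j$, so $\bF$ has coefficients in $\cI$ by \eqref{eq: structure}.
The curvature $\bF_0$ has coefficients in $\cI_0$.
The first claim follows from the Chern-Simons formula $D\CS(\Phi)=\Phi(\bF)-\Phi(\bF_0)$.

Let $\omega'$ be another choice.
The transgressions along the sides of the quadrilateral $\omega,\bA,\bA',\omega'$ sum to an exact term.
Along the side from $\bA$ to $\bA'$, both the difference $\bA'-\bA$ and the curvatures have coefficients in $\cI$, so this transgression lies in $\cI^m$.
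Likewise the one from $\omega'$ to $\omega$ lies in $\cI_0^m$.
\end{proof}

\subsubsection{Cocycles for $\sAt(P)$}
For $\Phi\in I^{d+1}(\fh)$ we write $\fj(\Phi)=\CS(\Phi)$.
By Lemma \ref{lem: bott} this is a local cocycle of degree one, and its class does not depend on $\omega$.

\subsubsection{Cocycles for $\sAd(P)$}
On currents we have $\cI=\cI_0$ and
\begin{equation}\label{eq: Ft}
\mu=(0,\alpha),\qquad \bF_t=\Big(R,\ F+t\nabla^{1,0}\alpha+\tfrac12(t^2-t)[\alpha,\alpha]\Big).
\end{equation}
Let $\Omega^{\ge k,*}$ be the complex of smooth forms of holomorphic degree at least $k$.
Its only cohomology sheaf is the sheaf $\Omega^k_\cl$ of closed holomorphic $k$-forms, in degree $k$.
So its closed global forms of degree $2k$ represent $H^k(X,\Omega^k_\cl)$.
For $\theta\in I^m(\fg)$ and $k=d+1-m\ge0$, Lemma \ref{lem: bott} shows that
\begin{equation}\label{eq: lmns}
\Omega^{\ge k,*}\to\cB_+,\qquad\eta\mapsto\eta\wedge\CS(\theta)
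\end{equation}
is a cochain map of degree $2m-1$, whose effect on cohomology does not depend on $\omega$.
We obtain
\[
\phi:\ \bigoplus_{k=0}^{d}H^k(X,\Omega^k_\cl)\otimes I^{d+1-k}(\fg)\longrightarrow H^1_\loc(\sAd(P)).
\]
If $P$ and its connection are trivial and $\eta$ has type $(k,k)$, then $\phi(\eta\otimes\theta)$ is the class of $\int\eta\wedge\theta(\alpha,\partial\alpha,\ldots,\partial\alpha)$.
These are the higher Kac-Moody cocycles ($k=0$) and the LMNS cocycles ($k>0$) of \cite[\S1.3]{GW}.

\subsection{The classification}

\begin{thm}\label{thm: atiyah}
We have $H^n_\loc(\sAt(P))=0$ for $n\le0$, and
\[
\fj:I^{d+1}(\gl_d\oplus\fg)\to H^1_\loc(\sAt(P))
\]
is an isomorphism.
\end{thm}

In particular, a degree one class is determined by its restriction to any ball in $X$.
The proof is in Appendix \ref{app: atiyah}.

\begin{thm}\label{thm: currents}
Let $\fg$ be semisimple and nonzero.
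\begin{enumerate}
\item If $d\le2$, then $\phi$ is an isomorphism.
\item If $d=3$, then $\phi$ is injective.
\item If $d\ge3$, $X=\CC^d$ and $P$ is trivial, then $\phi$ has infinite-dimensional cokernel.
For odd $d$, some holomorphically translation invariant cocycle is nonzero in this cokernel.
\end{enumerate}
\end{thm}

Thus for semisimple $\fg$ and $d\le 2$, both invariance hypotheses can be removed from the classification in \cite{GW}.
On $\CC^3$ rotation invariance is already needed.
The proof is in Appendix \ref{app: currents}.

\begin{rmk}
Injectivity can fail for every $d\ge5$.
Let $X$ be a torus, let $P$ and its connection be trivial, and let $\kappa$ be the Killing form.
Put $k=d-3$, and let $\eta\neq0$ be a constant form of type $(k+2,k-2)$.
The Weil algebra is acyclic, so $\CS(\kappa^2)-\CS(\kappa)\kappa(\bF)$ is exact.
Since $\eta\wedge\kappa(\bF)\in\cI_0^{d+1}=0$, we get $\phi(\eta\otimes\kappa^2)=0$.
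We do not know whether $\phi$ is always injective for $d=4$.
\end{rmk}

\section{The anomaly on a curved manifold}\label{sec: anomaly}

Let $V$ be a finite-dimensional holomorphic representation of $H$.
Let $E=Q\times^HV$ and $\cE=\Omega^{0,*}(X,E)$.
We study the free theory with fields $\gamma\in\cE$ and $\beta\in\Omega^{d,*}(X,E^*)[d-1]$, and action $\int\langle\beta,\dbar\gamma\rangle$.
Our signs are those for fields of odd statistics, the $bc$ system.
For the $\beta\gamma$ system every loop, and hence the anomaly, changes sign.

\subsection{Quantization at one loop}

We use Costello's formalism \cite{Cos}, as in \cite[\S3.2]{GW}.
Since $X$ may be noncompact, we use its version with parametrices \cite[Chapters 7 and 13]{CG}.

Let $\cL$ be $\sAd(P)$ or $\sAt(P)$.
In this section a \emph{cochain} is a continuous Chevalley-Eilenberg cochain of the compactly supported sections of $\cL$.
The action \eqref{eq: action} is a cochain $A$ of degree one and arity one, with values in operators on $\cE$.
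Put $\sfD=\delta+\dbar$.
Then $(\sfD+A)^2=0$.

Fix Hermitian metrics on $X$ and $E$, and a properly supported pseudodifferential parametrix $N$ of the Laplacian $\triangle=[\dbar,\dbar^*]$.
A \emph{propagator} is a properly supported operator $\sfP$ of degree $-1$ that differs from $\dbar^*N$ by a smoothing operator.
There are propagators supported in any neighborhood of the diagonal.
Put
\[
\sfK=1-[\dbar,\sfP],\qquad U=1+\sfP A,\qquad B=\sfK AU^{-1},
\]
where $U^{-1}$ is expanded in powers of $A$.
The operator $\sfK$ is smoothing.
So $B$ takes values in operators with smooth compactly supported kernels, and it has a supertrace.

The connected Feynman graphs are chains and wheels.
The chains sum to $\int\langle\beta,AU^{-1}\gamma\rangle$, whose BV Laplacian is $\Str B$.
The wheels formally sum to $\Str\log U$, which must be renormalized.
Call a tuple of inputs \emph{separated} if it splits into two nonempty groups with disjoint supports.

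\begin{dfn}
A \emph{renormalization} is a family of degree zero cochains $\Gamma[\sfP]$ without constant term, indexed by the propagators, such that:
\begin{itemize}
\item[(i)] $\Gamma[\sfP']-\Gamma[\sfP]=\Str\log(U'U^{-1})$;
\item[(ii)] on a given separated tuple, $\Gamma[\sfP]$ vanishes if $\sfP$ is supported close enough to the diagonal;
\item[(iii)] when all inputs but one are fixed, $\Gamma[\sfP]$ is a smooth distribution in the remaining input.
\end{itemize}
Its \emph{anomaly} is $\Theta=\delta\Gamma[\sfP]+\Str B$.
\end{dfn}

Condition (i) makes sense because $U'U^{-1}-1=(\sfP'-\sfP)AU^{-1}$ is smoothing.
The three conditions are the renormalization group equation, locality, and smoothness of first derivatives, written out for this theory.
The failure of the equivariant quantum master equation is $\hbar\Theta$.

We take one result from renormalization theory: Costello's theorem on local counterterms \cite[Chapter 2]{Cos}, see also \cite[Chapter 7]{CG}.
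It says that renormalizations exist.
When $X$ is compact it provides the following one.
Put $\sfP_{\epsilon<L}=\int_\epsilon^L\dbar^*e^{-t\triangle}dt$.
Then $\sfP_{0<L}$ is a propagator with $\sfK=e^{-L\triangle}$, and
\begin{equation}\label{eq: fp}
\Gamma[\sfP_{0<L}]=\operatorname*{f.p.}_{\epsilon\to0}\ \Str\log(1+\sfP_{\epsilon<L}A).
\end{equation}
The finite part is the limit left after subtracting the singular part in $\epsilon$.
It is a linear operation on functions of $\epsilon$, determined by a renormalization scheme that we fix once and for all.

\begin{lem}\label{lem: formal}
The anomaly is independent of $\sfP$ and is a local cocycle.
For fixed metrics, any two renormalizations differ by a local functional $S$ of degree zero, every such $S$ occurs, and the anomalies differ by $\delta S$.
The class $[\Theta]$ is compatible with restriction to open subsets of $X$ and with pullback along maps of local Lie algebras acting on $\cE$.
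\end{lem}

\begin{proof}
From $[\sfD,\sfP]=1-\sfK$ and $[\sfD,A]=-A^2$ we get $[\sfD,U]=UA-\sfK A$.
Equivalently,
\[
U(\sfD+A)U^{-1}=\sfD+B .
\]
So $(\sfD+B)^2=0$, and $\delta\Str B=-\Str B^2=0$.
Hence $\delta\Theta=0$.
For $g=U'U^{-1}$ the same identity gives $B'=gBg^{-1}-[\sfD,g]g^{-1}$.
Therefore $\Str B'=\Str B-\delta\Str\log g$, and by (i) the anomaly is independent of $\sfP$.

A cochain that satisfies (iii) and vanishes on separated tuples is local.
Indeed, its components are supported on the small diagonals.
So locally each is a finite sum of distributions, applied to the first input times derivatives of the others.
Taking the other inputs to be monomials near a point, (iii) shows by induction on their degrees that these distributions are smooth.

The anomaly satisfies (iii).
Given a separated tuple, choose $\sfP$ supported so near the diagonal that the kernels of $\sfP$ and $\sfK$ do not connect the two groups.
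Then $\Str B$ vanishes on the tuple, and by (ii) we may assume that $\delta\Gamma[\sfP]$ does too.
Thus $\Theta$ is local.
The difference of two renormalizations is independent of $\sfP$ by (i), and so is local by (ii) and (iii).
Conversely, adding a local functional preserves (i)--(iii).

A renormalization pulls back to a renormalization along a map of local Lie algebras.
Finally, let $W\subset X$ be open and let $\sfP$ be a propagator on $W$.
For inputs supported in a compact set $Z\subset W$, choose $\chi\in C^\infty_c(W)$ equal to $1$ near $Z$ and a propagator $\sfP_0$ on $X$, and set
\[
\Gamma_W[\sfP]=\Gamma[\sfP_0+\chi(\sfP-\sfP_0)\chi].
\]
On such inputs, $\Str B$ and the right side of (i) depend only on the kernels near $Z\times Z$.
So $\Gamma_W$ is a well-defined renormalization on $W$, and its anomaly is $\Theta|_W$.
\end{proof}

\subsection{The anomaly formula}

Let $\Td(x)=\det\big(x/(1-e^{-x})\big)$ for $x\in\gl_d$, and let $\ch_V(y)=\tr_Ve^y$ for $y\in\fh$.
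These are invariant power series on $\fh$.
A subscript denotes a homogeneous component, and we write $\ch_m(V)$ for $[\ch_V]_m$.
Put $\nu_d=(i/2\pi)^d$.

\begin{thm}\label{thm: anomaly}
For all $X$, $P$ and $V$, all Hermitian metrics, and every renormalization,
\[
[\Theta]=\nu_d\,\big[\,\fj\big([\Td\cdot\ch_V]_{d+1}\big)\big]\quad\text{in }H^1_\loc(\sAt(P)).
\]
Moreover, for each connection $\omega$ of type $(1,0)$ there is a renormalization whose anomaly equals $\nu_d\int_X\fj([\Td\cdot\ch_V]_{d+1})$.
It is unique up to the coboundary of a local functional.
\end{thm}

The essential case is that of a holomorphic vector bundle $E$ of rank $r$, with $P$ its frame bundle and $V=\CC^r$.
We then write $\sAt(E)$ for $\sAt(P)$.
The next three lemmas concern this case, with $r$ fixed.

\begin{lem}\label{lem: universal}
There is a polynomial $\Phi_d\in I^{d+1}(\gl_d\oplus\gl_r)$ such that $[\Theta]=\nu_d[\fj(\Phi_d)]$ for every $d$-fold $X$, every $E$ of rank $r$, and all metrics.
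\end{lem}

\begin{proof}
By Theorem \ref{thm: atiyah} and Lemma \ref{lem: formal}, each $(X,E)$ with metrics determines such a polynomial.
It does not change when we restrict to a connected open subset.
Given two sets of data, choose a small coordinate ball in each, over which the bundle is holomorphically trivial.
Embed the balls disjointly in $\CC^d$.
After shrinking them, we can extend the metrics to $\CC^d$ and its trivial bundle.
Since $\CC^d$ is connected, the two polynomials agree.
\end{proof}

For a polynomial $\Phi(x,y)$ on $\gl_d\oplus\gl_r$, let $\dot\Phi(x,y)=\frac{d}{ds}\big|_{s=0}\Phi(x,y+s\cdot1)$.

\begin{lem}\label{lem: index}
We have $\dot\Phi_d(x,y)=[\Td(x)\tr e^y]_d$.
\end{lem}

\begin{proof}
Let $X$ be projective.
The identity of $E$ spans a dg Lie subalgebra of the global sections of $\sAt(E)$.
Its cochains form an exterior algebra on one generator $c$, with zero differential.
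Restrict the identity of Lemma \ref{lem: universal} to this subalgebra.
The anomaly becomes $c\Str e^{-L\triangle}=c\,\chi(X,E)$, by the McKean-Singer formula.
In \eqref{eq: cs} we have $\mu=(0,c\cdot1)$ and $\bF_t=(R,F)$.
Hence
\[
\nu_d\int_X\dot\Phi_d(R,F)=\chi(X,E)=\nu_d\int_X[\Td(R)\tr e^F]_d ,
\]
where the second equality is Hirzebruch-Riemann-Roch.
No nonzero polynomial of weight $d$ in $c_1(T_X),\ldots,c_d(T_X),c_1(E),\ldots,c_r(E)$ integrates to zero on all smooth projective $d$-folds with a rank $r$ bundle; see \cite{LP}.
The claim follows.
\end{proof}

This argument sees only one derivative of $\Phi_d$, and in particular it misses the purely gravitational terms.
We recover the whole polynomial from one dimension higher.

\begin{lem}\label{lem: compactify}
We have $\Phi_d(x,y)=\dot\Phi_{d+1}(x\oplus0,y)$.
\end{lem}

\begin{proof}
Take a compact connected $d$-fold $Y$ with a bundle $E$ of rank $r$.
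Put $X=Y\times\PP^1$ and $E_n=E\boxtimes\cO(n)$, with product metrics.
Letting an operator $\xi$ on $E$ act as $\xi\otimes1$ gives a map of dg Lie algebras
\[
\pi^*:\sAt(E)(Y)\to\sAt(E_n)(X).
\]
Restriction along $\pi^*$ sends local functionals on $X$ to local functionals on $Y$, by integration over the compact fiber.
We restrict both sides of Lemma \ref{lem: universal}.

Use the renormalization \eqref{eq: fp} on both manifolds.
On $X$ we have
\[
\sfP_{\epsilon<L}=\int_\epsilon^L(\dbar^*_Y+\dbar^*_{\PP^1})\,e^{-t\triangle_Y}e^{-t\triangle_{\PP^1}}\,dt ,
\]
and the restriction of $A$ acts only along $Y$.
Expand the supertraces
\[
\Str\log(1+\sfP_{\epsilon<L}A)\qquad\text{and}\qquad\Str\big(e^{-L\triangle}A(1+\sfP_{\epsilon<L}A)^{-1}\big).
\]
Any term containing $\dbar^*_{\PP^1}$ lowers the form degree along $\PP^1$, and so has supertrace zero.
In each remaining term, the integrand is the corresponding integrand for $Y$ times
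\[
\Str e^{-s\triangle_{\PP^1}}=\chi(\PP^1,\cO(n))=n+1,
\]
where $s>0$ is the sum of the times on the edges.
So for every $\epsilon>0$ both supertraces are $n+1$ times those for $Y$.
Take the finite part of the first.
Take the limit of the second, which is $\Str B$ because $\sfP_{\epsilon<L}\to\sfP_{0<L}$ in norm on every Sobolev space.
We find that the anomaly of $E_n$ restricts to $n+1$ times the anomaly of $E$.

Next consider $\fj(\Phi_{d+1})$.
Let $\varpi$ be the curvature of a Chern connection on $\cO(1)$, so that $\frac{i}{2\pi}\int_{\PP^1}\varpi=1$.
Give $\cO(n)$ and $T_{\PP^1}\cong\cO(2)$ the induced connections, and use product connections on $X$.
After restriction, $\mu$ is pulled back from $Y$.
If $(x,y)$ denotes the curvature $\bF_t$ on $Y$, then the one on $X$ is $(x\oplus2\varpi,\,y+n\varpi)$.
Since $\varpi^2=0$,
\[
\Phi_{d+1}(x\oplus2\varpi,y+n\varpi)=\Phi_{d+1}(x\oplus0,y)+\varpi\,\Psi_n(x,y),
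\]
where $\Psi_n\in I^{d+1}(\gl_d\oplus\gl_r)$ satisfies
\[
\Psi_n(x,y)=\Psi_0(x,y)+n\,\dot\Phi_{d+1}(x\oplus0,y).
\]
Differentiate in the direction $\mu$, and integrate over $t$ and over $\PP^1$.
This shows that $\nu_{d+1}\int_X\fj(\Phi_{d+1})$ restricts to $\nu_d\int_Y\fj(\Psi_n)$.

Theorem \ref{thm: atiyah} on $Y$ now gives $(n+1)\Phi_d=\Psi_n$.
Subtract the case $n=0$ from the case $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: anomaly}]
Since $\Td(x\oplus0)=\Td(x)$, Lemma \ref{lem: compactify} and Lemma \ref{lem: index} in dimension $d+1$ give
\[
\Phi_d(x,y)=[\Td(x)\tr e^y]_{d+1}.
\]
This proves the formula for $\sAt(E)$.
In general, $\sAt(P)$ acts on $\cE$ through a map of local Lie algebras $\sAt(P)\to\sAt(E)$.
Give $E$ the connection induced by $\omega$.
Then $\mu$ and $\bF_t$ for $E$ pull back to the images of $\mu$ and $\bF_t$ for $P$ under $\fh\to\gl_d\oplus\gl(V)$.
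So $\fj(\Phi_d)$ pulls back to $\fj([\Td\cdot\ch_V]_{d+1})$, and the formula follows from Lemma \ref{lem: formal}.

By the same lemma, every local representative of $[\Theta]$ is the anomaly of some renormalization.
Two renormalizations with the same anomaly differ by a local cocycle of degree zero, which is exact by Theorem \ref{thm: atiyah}.
\end{proof}

\section{Some global consequences}\label{sec: global}

In this section $V$ is a representation of $G$, and we restrict to the currents $\sAd(P)$.

\subsection{The level of the free field realization}

By \eqref{eq: cs} and \eqref{eq: Ft}, on currents we have $\CS(\Td_k\cdot\,\theta)=\Td_k(R)\wedge\CS(\theta)$ for every invariant polynomial $\theta$ on $\fg$.
Theorem \ref{thm: anomaly} therefore gives the following.

\begin{cor}\label{cor: charge}
For a suitable renormalization, the anomaly for $\sAd(P)$ is
\[
\Theta_V=\nu_d\sum_{k=0}^d\int_X\Td_k(R)\wedge\CS\big(\ch_{d+1-k}(V)\big).
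\]
Its class is $\nu_d\,\phi\big(\sum_k[\Td_k(R)]\otimes\ch_{d+1-k}(V)\big)$.
\end{cor}

Suppose $R$ and $F$ have type $(1,1)$.
To produce a top form, each of the $d$ curvature factors must then contribute one $dz$.
So the terms with $[\alpha,\alpha]$ drop out, and $\Theta_V$ is the functional \eqref{eq: intro}.
The flat space anomaly is thus corrected by LMNS cocycles whose coefficients are the Todd forms.

The quantum Noether theorem of \cite{CG}, in the form used in \cite[\S3.5]{GW}, says that the quantum currents twisted by the anomaly map to the quantum observables.
On every $X$ we thus obtain a map of factorization algebras
\[
\mathrm{Cur}^{\mathrm q}_{\hbar\Theta_V}(\sAd(P))\to\mathrm{Obs}^{\mathrm q}
\]
lifting the classical Noether map, at the explicit level $\Theta_V$.

\subsection{Hopf manifolds}

The manifolds $X_{\mathbf q}=(\CC^d\setminus\{0\})/\mathbf q^{\mathbb Z}$ of \cite[\S4]{GW} are quotients by linear maps.
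The trivial connection therefore descends to a flat holomorphic connection on their tangent bundles.
Taking $R=0$ in Corollary \ref{cor: charge} settles the question of \cite[\S4.2.3]{GW}.

\begin{cor}
On $X_{\mathbf q}$ with the trivial $G$-bundle, the charge anomaly is represented by
\[
\frac{\nu_d}{(d+1)!}\int_{X_{\mathbf q}}\tr_V\big(\alpha\,(\partial\alpha)^d\big).
\]
\end{cor}

\subsection{Cancelling the anomaly}

By Lemma \ref{lem: formal}, the equivariant quantum master equation can be solved exactly when $[\Theta_V]=0$.
Combining Corollary \ref{cor: charge} with the injectivity in Theorem \ref{thm: currents} gives a criterion that does not involve $P$.

\begin{cor}
Let $\fg$ be semisimple and $d\le3$.
The anomaly class for $\sAd(P)$ vanishes if and only if, for each $0\le k<d$, either $\ch_{d+1-k}(V)=0$ or $[\Td_k(R)]=0$ in $H^k(X,\Omega^k_\cl)$.

In particular, if $d=2$ and $\fg$ acts nontrivially on $V$, it vanishes if and only if $\ch_3(V)=0$ and $K_X$ admits a flat holomorphic connection.
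\end{cor}

\begin{proof}
Only the last sentence needs comment.
The trace form $\ch_2(V)$ is nonzero.
The class of $\Td_1(R)=\frac12\tr R$ vanishes exactly when $\tr R$ is the differential of a $(1,0)$-form.
This means that $\det T_X$ has a flat connection of type $(1,0)$, and such a connection is holomorphic.
\end{proof}

\appendix

\section{Computing the cohomology of the Atiyah algebra}\label{app: atiyah}

Here we prove Theorem \ref{thm: atiyah}.
Work in a chart over which $P$ is trivial, and take $\omega=0$.
Then $\bA=\sigma$ and $\bF=e^j\partial_j\sigma$.

Let $C\subset\cB^\hol$ be the exterior algebra over $\CC$ on the elements
\[
e^i,\qquad\partial^Iv^i\ \ (|I|\ge1),\qquad\partial^Ia\ \ (|I|\ge0).
\]
By \eqref{eq: MC}, the forms $dz^j$ and the undifferentiated $v^j$ enter the differentials of these elements only through $e^j$.
So $C$ is a dg subalgebra, and
\begin{equation}\label{eq: split}
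\cB^\hol=\Omega^*_\hol\otimes C
\end{equation}
as dg algebras.
Setting $dz=0$ identifies $C$ with the continuous cochains of $\mathfrak w_d\ltimes\fg[[z]]$, where $\mathfrak w_d$ is the Lie algebra of formal vector fields.

Let $W=\Lambda\fh^*\otimes\Sym\fh^*$ be the Weil algebra.
Let $W_{>d}$ be the ideal generated by $\Sym^{d+1}\fh^*$.
The connection $\sigma$ defines a map of dg algebras $W/W_{>d}\to C$.
The following result is due to Khoroshkin \cite{Kho}, and to Gelfand and Fuks when $\fg=0$.
We need it for this particular map, so we include a proof along the lines of \cite[\S2.2]{Fuks}.

\begin{prop}\label{prop: GFK}
The map $W/W_{>d}\to C$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Write $C=\Lambda\gl_d^*\otimes M$, where $M$ is the exterior algebra on the generators other than the $\partial_jv^i$.
Write $W/W_{>d}=\Lambda\gl_d^*\otimes M'$, where $M'=\Lambda\fg^*\otimes\Sym^{\le d}\fh^*$.
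The map sends $M'$ to $M$.
Filter by the cohomological degree of the second factor.
The associated graded complexes are the cochains of $\gl_d$ with coefficients in $M'$ and $M$.
These are sums of finite-dimensional rational representations of $GL_d$, so only their invariants contribute to cohomology.
It suffices to show that $(M')^{GL_d}\to M^{GL_d}$ is bijective.

By classical invariant theory, $M^{GL_d}$ is spanned by complete contractions of monomials.
Consider a nonzero contraction with $k$ factors $e^i$, and with $l$ factors of the form $\partial^Iv^i$ ($|I|\ge2$) or $\partial^Ia$ ($|I|\ge1$).
Each of these $l$ factors has more lower than upper indices, so $k\ge l$.
The lower indices of a factor are symmetric and the $e^i$ anticommute, so each factor is contracted with at most one $e^i$.
Thus $k\le l$.
It follows that each of the $l$ factors has exactly one excess index and is contracted with exactly one $e^i$.
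The contraction is then a polynomial in the components of $a$ and $\bF$.
So it lies in the image of $M'$, and by reductivity in the image of $(M')^{GL_d}$.

For injectivity we may ignore the factor $\Lambda\fg^*$ and fix the degrees in $\gl_d^*$ and $\fg^*$.
Let
\[
\Phi=\sum_{\lambda\vdash j}p_\lambda\otimes\theta_\lambda,\qquad p_\lambda(x)=\prod_i\tr x^{\lambda_i},\qquad\theta_\lambda\in\Sym^{k-j}\fg^*,
\]
with $k\le d$, and suppose $\Phi(\bF)=0$.
Take $\tau\in S_j$ and $y\in\fg$.
Evaluate the cochain $\Phi(\bF)$ on $\partial_1,\ldots,\partial_k,\xi_1,\ldots,\xi_k$, where $\xi_l=(z^l)^2\partial_{\tau(l)}$ for $l\le j$ and $\xi_l=z^ly$ for $l>j$.
The only pairs of these inputs on which $\bF$ can be nonzero are the $(\partial_l,\xi_l)$.
There its value is a nonzero multiple of the matrix unit in position $(\tau(l),l)$, or of $y$.
The polarization of $p_\lambda$ is nonzero on these $j$ matrix units exactly when $\lambda$ is the cycle type of $\tau$.
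Hence $\theta_\lambda(y)=0$ for all $\lambda$ and $y$, and $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: atiyah}]
The Weil algebra is acyclic.
The ideal $W_{>d}$ vanishes below degree $2d+2$, and its cocycles in that degree are $I^{d+1}(\fh)$.
By Proposition \ref{prop: GFK}, we get $H^0(C)=\CC$ and $H^n(C)=0$ for $0<n\le2d$, and transgression is an isomorphism $I^{d+1}(\fh)\to H^{2d+1}(C)$.

By \eqref{eq: split} and the Poincar\'e lemma, the cohomology of each stalk of $\cB^\hol$ is $H^*(C)$.
The summand $\Omega^*_\hol$ accounts for $H^0(C)$.
By Lemma \ref{lem: hol}, the cohomology sheaves of $\cB_+$ therefore vanish in degrees up to $2d$.
The global cocycles $\fj(\Phi)$ define a map from the constant sheaf $I^{d+1}(\fh)$ to $\cH^{2d+1}(\cB_+)$.
Their classes do not depend on $\omega$, so the local computation shows that this map is an isomorphism.
The hypercohomology spectral sequence finishes the proof.
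\end{proof}

\section{Computing the cohomology of currents}\label{app: currents}

Here we prove Theorem \ref{thm: currents}.
Thus $\cL=\sAd(P)$, and $\fg$ is semisimple with Killing form $\kappa$.

\subsection{The variational complex}

For $q\ge1$, let $\cV^q$ be the sheaf of alternating $q$-linear holomorphic polydifferential operators from $\ad P$ to $\Omega^d_\hol$, modulo total derivatives.
These sheaves form a complex $\cV$ under the Chevalley-Eilenberg differential.
Projection to top form degree is a quasi-isomorphism
\[
\cB^\hol_+\to\cV[-d].
\]
Indeed, $\cB^\hol_q$ is the de Rham complex of the $D$-module of alternating $q$-linear operators.
This is a summand of a locally free $D$-module, so its de Rham complex has cohomology only at the top.

We work in a stalk and trivialize $P$.
A \emph{functional} will mean a holomorphic polydifferential operator $\cO^{\times q}\to\Omega^d_\hol$ modulo total derivatives.
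Integration by parts puts it in a unique normal form $\int a_1\,T(a_2,\ldots,a_q)$.
The constant sections $\fg$ act on $\cV$ semisimply, and trivially up to homotopy by Cartan's formula.
So the cohomology of $\cV$ is that of its $\fg$-invariant subcomplex.

\begin{prop}\label{prop: low}
For $2\le m\le d+1$, the map
\[
\Omega^{d+1-m}_\cl\otimes I^m(\fg)\to\cH^m(\cV),\qquad\eta\otimes\theta\mapsto\int\eta\wedge\theta(\alpha,\partial\alpha,\ldots,\partial\alpha)
\]
is injective.
These classes span $\cH^2(\cV)$ and $\cH^3(\cV)$, and $\cH^1(\cV)=0$.
\end{prop}

\begin{proof}
If $\sum\eta_i\otimes\theta_i\ne0$, choose $y\in\fg$ with $\eta=\sum\theta_i(y)\eta_i\ne0$.
Coboundaries vanish on the abelian subalgebra $y\otimes\cO$.
Our cocycle restricts there to a nonzero multiple of $\int a_1\,\eta\wedge da_2\wedge\cdots\wedge da_m$, which is nonzero.
This proves injectivity.

There are no invariant linear forms on $\fg$, so $\cH^1(\cV)=0$.
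For the same reason, invariant bilinear and trilinear forms are sums of forms on the simple factors.
We may thus assume that $\fg$ is simple.
Then $\kappa$ spans the invariant bilinear forms.
It is classical that the invariant trilinear forms are spanned by $f=\kappa([-,-],-)$ and by $I^3(\fg)$.
The latter is zero unless $\fg=\fsl_N$ with $N\ge3$, when it is spanned by $\theta(y)=\tr y^3$.
The invariant cochains of degrees two and three are therefore
\[
\kappa\otimes n\qquad\text{and}\qquad f\otimes s+\theta\otimes t,
\]
where the functionals $n$ and $t$ are alternating and $s$ is symmetric.
The automorphism $y\mapsto-y^{T}$ of $\fsl_N$ fixes $f$ and negates $\theta$.
So if $f\otimes s+\theta\otimes t$ is a cocycle, each of its two terms is.

\emph{The cochains $\kappa\otimes n$.}
The differential of $\kappa\otimes n$ is $\pm f\otimes n^\circ$, where
\[
n^\circ(a,b,c)=n(ab,c)+n(bc,a)+n(ca,b).
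\]
Write $n(a,b)=\int aN(b)$.
Since $n$ is alternating,
\begin{equation}\label{eq: circ}
n^\circ(a,b,c)=\int a\,\big(bN(c)-N(bc)+cN(b)\big).
\end{equation}
So $\kappa\otimes n$ is closed exactly when $N$ is a derivation, that is, $N(b)=\eta\wedge db$ for a $(d-1)$-form $\eta$.
The alternating condition then reads $\int\eta\wedge d(ab)=0$, which means $d\eta=0$.
This computes $\cH^2(\cV)$.

\emph{The cocycles $\theta\otimes t$.}
The matrix $y=\mathrm{diag}(1,1,-2,0,\ldots,0)$ commutes with the upper left $\fsl_2$, and $\theta(-,-,y)$ restricts there to a nonzero multiple of $\kappa$.
Evaluate the cocycle condition on three elements of $\fsl_2\otimes\cO$ and on $y\otimes u$.
It says that $t(-,-,u)^\circ=0$.
Write $t(a,b,u)=\int aT(b,u)$.
As in \eqref{eq: circ}, $T$ is a derivation in its first argument.
It is alternating, so $T(b,u)=\eta\wedge db\wedge du$ for a $(d-2)$-form $\eta$ (and $T=0$ if $d=1$).
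Since $t$ is alternating in $a$ and $b$, we have $\int\eta\wedge d(ab)\wedge du=0$.
So $d\eta=0$, and $\theta\otimes t$ is one of our classes.

\emph{The cocycles $f\otimes s$.}
We show that these are exact.
Let $h,x_+,x_-$ be an $\fsl_2$-triple.
The cocycle condition on $h\otimes u$, $h\otimes b$, $x_+\otimes a$, $x_-\otimes c$ reads
\[
s(ua,b,c)-s(u,ab,c)+s(u,a,bc)-s(uc,a,b)=0 .
\]
Write $s(u,b,c)=\int uS(b,c)$.
The condition says that the symmetric bidifferential operator $S$ is a Hochschild cocycle.
By the Hochschild-Kostant-Rosenberg theorem for polydifferential cochains \cite{Vey}, a symmetric cocycle is the coboundary of a differential operator.
(This is a statement about polynomial symbols, so it holds with holomorphic coefficients.)
Hence $S(b,c)=bN(c)-N(bc)+cN(b)$, and with $n(a,b)=\int aN(b)$ we have
\[
s(a,b,c)=n(ab,c)-n(a,bc)+n(ca,b).
\]
The alternating part of $n$ contributes a coboundary, so we may assume that $n$ is symmetric.
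Then $s(a,b,c)=n^\circ(a,b,c)-2n(bc,a)$, and so $n(bc,a)$ is symmetric in $a,b,c$.
It follows that $n(a,b)=n(ab,1)$ and $s(a,b,c)=\int abc\,N(1)$.
Write the top form $N(1)$ as $d\eta$.
The alternating functional $n'(a,b)=\int\eta\wedge(a\,db-b\,da)$ satisfies
\[
(n')^\circ(a,b,c)=-\int\eta\wedge d(abc)=\pm s(a,b,c).
\]
Thus $f\otimes s$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: currents}, parts (1) and (2)]
Sum the maps \eqref{eq: lmns} to obtain a map of complexes of sheaves
\[
\cS=\bigoplus_{m=2}^{d+1}\Omega^{\ge d+1-m,*}\otimes I^m(\fg)[1-2m]\longrightarrow\cB_+ .
\]
Since $I^1(\fg)=0$, it induces $\phi$ on $\HH^{2d+1}$.
The $m$th summand has a single cohomology sheaf, in degree $d+m$, and there it induces the map of Proposition \ref{prop: low}.
So the map is injective on all cohomology sheaves and bijective in degrees up to $d+3$.
Its cone therefore has no cohomology sheaves, and hence no hypercohomology, in degrees up to $d+3$.
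Thus $\HH^n(X,\cS)\to\HH^n(X,\cB_+)$ is bijective for $n\le d+3$ and injective for $n=d+4$.
Take $n=2d+1$.
\end{proof}

\subsection{Further cocycles in dimension at least three}

Let $X=\CC^d$ with $d\ge3$, and let $P$ be trivial.
The new classes are products of invariant densities, analogous to those in the BRST cohomology of Yang-Mills theory \cite{BBH}.

\begin{proof}[Proof of Theorem \ref{thm: currents}, part (3)]
By \eqref{eq: MC}, the elements $\kappa(\alpha,[\alpha,\alpha])$ and $\kappa(\partial_1\alpha,\partial_2\alpha)$ are killed by $\delta+\dbar$.
So are their derivatives and products.
Put
\[
q_l=\prod_{j=0}^{l-1}\partial_3^{2j}\,\kappa(\partial_1\alpha,\partial_2\alpha).
\]
For $s\in\CC$ define
\[
\psi_s=e^{s(z^1+z^2)}\,d^dz\cdot
\begin{cases}
q_l,& d=2l-1,\\
\kappa(\alpha,[\alpha,\alpha])\,q_l,& d=2l+2 .
\end{cases}
\]
This is a $D$-closed element of $\cB_+^\hol$ of degree $2d+1$, so it is a local cocycle of degree one.
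We claim that the classes of the $\psi_s$ with $s\ne0$ are linearly independent, even in a stalk of $\cH^{d+1}(\cV)$.

Fix an $\fsl_2$-triple $h,x_+,x_-$.
For $d$ odd, evaluate cochains on $h\otimes a_1,\ldots,h\otimes a_{2l}$.
This kills coboundaries.
For $d$ even, evaluate on the constants $h,x_+,x_-$ followed by the same inputs.
This kills the coboundary of any invariant cochain $\psi$.
Indeed, the $h\otimes a_i$ commute with one another, and by invariance the remaining terms combine to a multiple of $\psi$ evaluated on the $h\otimes a_i$ and on
\[
[h,x_+]\wedge x_--[h,x_-]\wedge x_++[x_+,x_-]\wedge h=0 .
\]
So in both cases the evaluation is well defined on the cohomology of the invariant subcomplex.

The cochain $q_l$ vanishes when one input is constant.
Hence in both cases $\psi_s$ evaluates to a nonzero multiple of the restriction of $\int e^{s(z^1+z^2)}q_l\,d^dz$ to $h\otimes\cO$.
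On this subalgebra consider the odd variables $\xi_j=\partial_3^j\partial_1\alpha$ and $\zeta_j=\partial_3^j\partial_2\alpha$.
The $j$th factor of $q_l$ is a nonzero multiple of $\sum_i\binom{2j}{i}\xi_i\zeta_{2j-i}$.
By induction on $j$, only the term $i=j$ survives multiplication by the earlier factors.
So $q_l$ restricts to a nonzero multiple of $\prod_{j<l}\xi_j\zeta_j$.

The symbol of this operator, at covectors $\lambda^{(1)},\ldots,\lambda^{(2l)}$, is up to sign the determinant with rows
\[
\big(\lambda_1,\ \lambda_1\lambda_3,\ \ldots,\ \lambda_1\lambda_3^{l-1},\ \lambda_2,\ \lambda_2\lambda_3,\ \ldots,\ \lambda_2\lambda_3^{l-1}\big),\qquad\lambda=\lambda^{(r)} .
\]
The symbol of the normal form of our functional is $e^{s(z^1+z^2)}$ times the restriction of this determinant to the subspace
\[
\sum_r\lambda^{(r)}=(-s,-s,0,\ldots,0).
\]
Choose nonzero numbers $b_1,\ldots,b_l$ with sum $-s$, and distinct numbers $t_1,\ldots,t_l$ with sum zero.
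For $r\le l$ put
\[
\lambda^{(r)}=(b_r,0,t_r,0,\ldots,0),\qquad\lambda^{(l+r)}=(0,b_r,t_r,0,\ldots,0).
\]
The determinant is then $\prod_r b_r^2$ times the square of a Vandermonde determinant, so it is nonzero.
The exponentials for distinct $s$ are linearly independent, and the claim follows.

On $\CC^d$ we have $H^k(\CC^d,\Omega^k_\cl)=0$ for $k>0$, so the source of $\phi$ is the finite-dimensional space $I^{d+1}(\fg)$.
The cokernel is therefore infinite-dimensional.

If $d$ is odd, then $l\ge2$, and the $b_r$ can also be chosen when $s=0$.
The cocycle $\psi_0$ is holomorphically translation invariant.
Its restriction to $h\otimes\cO$ is nonzero and homogeneous of order $l(l+1)$ in derivatives.
The image of $\phi$ restricts to functionals homogeneous of order $d=2l-1$.
So $\psi_0$ is nonzero in the cokernel.
\end{proof}

\end{document}
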